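\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,cite}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\scrB}{\mathscr B}
\newcommand{\scrH}{\mathscr H}
\newcommand{\KK}{\mathbb K}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dlb}{\llbracket}
\newcommand{\drb}{\rrbracket}

\title{\sffamily\bfseries A short proof that cartanification gives\\ the tensor hierarchy algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle

\begin{abstract}
Let $\scrB$ be the contragredient Lie superalgebra determined by a simple Lie algebra, a pseudo-minuscule weight and a suitably normalised invariant form. Cederwall and Palmkvist proved that its cartanification $\scrB^W$ is isomorphic to the tensor hierarchy algebra $W$ defined from the same data by generators and relations. We give a shorter proof, in which neither algebra has to be decomposed into irreducible modules. The existence of a surjection $W\to\scrB^W$ is derived from one identity in $\scrB^W$, and its injectivity at degree $-1$ is tested on one weight space.
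\end{abstract}

\tableofcontents

\section{Introduction}

Tensor hierarchy algebras are $\mathbb Z$-graded Lie superalgebras that generalise the Cartan-type superalgebras $W(n)$ and $S(n)$ of Kac \cite{Kac77}. Palmkvist introduced them in order to accommodate the embedding tensor of gauged supergravity \cite{P13}, and they have since been applied to extended geometry \cite{CP19}. They can be constructed in several ways, and it takes work to see when the results agree. (For a recent comparison of other constructions than those considered here, see \cite{LP26}.)

This paper concerns two constructions. Both start from a Kac--Moody algebra $\fg$, a dominant integral weight $\lambda$ and an invariant form $\kappa$ on $\fg$, which together determine a contragredient Lie superalgebra $\scrB$.
\begin{enumerate}
\item[(i)] \emph{Generators and relations} \cite{CCP,CP19,CP23}. The odd Chevalley generator $f_0$ of $\scrB$ is replaced by a family of generators $f_{0c}$. This gives the tensor hierarchy algebra $W$.
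\item[(ii)] \emph{Cartanification} \cite{CP22,CP23}. The subspace $\scrB_{-1}$ is replaced by a quotient of $\scrB_{-1}\otimes\scrB_0$, with a bracket that comes from a partially associative product. This gives a Lie superalgebra $\scrB^W$.
\end{enumerate}
Cederwall and Palmkvist related the two by a homomorphism in \cite{CP22}. In \cite[Theorem~4.2]{CP23} they proved that $W\cong\scrB^W$ under the following conditions:
\begin{itemize}
\item $\fg$ is a finite-dimensional simple Lie algebra,
\item $\lambda=\Lambda_j$, where the simple root $\alpha_j$ has coefficient $1$ in the highest root, and
\item $\kappa(e_j,f_j)=1$.
\end{itemize}
Our aim is a simpler proof of this result, which appears below as Theorem~\ref{main}.

The proof in \cite{CP23}, the only one we know of, decomposes both $W_{-1}$ and $(\scrB^W)_{-1}$ into irreducible $\fg$-modules and then matches the summands. For $W$, it extends identities from \cite{CCP} from simple roots to arbitrary real roots, constructs highest weight vectors and finds the powers of the $f_i$ that annihilate them. For $\scrB^W$, it verifies a relation by bracketing it with every root vector of $\scrB_1$, in five separate cases. Some of these steps are carried out in greater generality than the theorem requires. For the theorem itself, two observations make them unnecessary. First, the relation in $\scrB^W$ follows by applying $\ad f_j$ twice to $f_0e_j=0$. Second, if a completely reducible module is generated by one weight space, then a homomorphism that is injective on this weight space is injective. It is therefore enough to know that the weight space of $W_{-1}$ containing the generators $f_{0c}$ is spanned by them.

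We keep several ideas from the earlier work. The homomorphism, the identity $f_0(h_0+L)=0$ with its consequence $f_0e_j=0$, and the reduction of surjectivity to the element $f_0f_j$ are due to Cederwall and Palmkvist; see \cite{CP22} and \cite[Propositions~3.10 and 4.1, Theorem~3.12]{CP23}. So is the rearrangement of brackets in Proposition~\ref{Wstructure}(b), which comes from \cite[Lemma~2.7]{CP23}. The copy of an adjoint module in Proposition~\ref{Wstructure}(a) was found in \cite{CCP} (see also \cite[Proposition~2.6]{CP23}). We obtain it differently, by the argument that gives the triangular decomposition of a Kac--Moody algebra \cite[Theorem~1.2]{Kac}. Everything we need from \cite{CCP,CP22,CP23} beyond the definitions is proved here. We rely only on standard representation theory \cite{Hum,Kac} and on the basic facts about local and contragredient Lie superalgebras recalled below.

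Section~\ref{sec2} fixes the notation and defines $\scrB$ and $W$. In Section~\ref{sec3} we describe $\scrB^W$ and find generators for its subspace at degree $-1$. The theorem is proved in Section~\ref{sec4}, and Section~\ref{sec5} contains some closing comments.

\section{From $(\fg,\lambda,\kappa)$ to the superalgebras $\scrB$ and $W$}\label{sec2}

The ground field $\KK$ is algebraically closed of characteristic zero. We fix the following data.
\begin{itemize}
\item $\fg$: a finite-dimensional simple Lie algebra with Cartan matrix $A$, simple roots $\alpha_i$ and Chevalley generators $e_i,f_i,h_i$, where $i\in I=\{1,\ldots,r\}$;
\item $j\in I$: an index such that the coefficient of $\alpha_j$ in every root is $0$ or $\pm1$;
\item $\lambda=\Lambda_j$: the corresponding fundamental weight;
\item $\kappa$: the invariant form on $\fg$ with $\kappa(e_j,f_j)=1$;
\item $\fg^-$: the semisimple subalgebra generated by the $e_k,f_k$ with $k\in K=I\setminus\{j\}$;
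\item $\fn_+$ and $\fn_-$: the subalgebras generated by all $e_i$ and by all $f_i$, respectively.
\end{itemize}
Indices always have the ranges
\[
a,b\in\{0\}\cup I\,,\qquad i,i'\in I\,,\qquad c\in\{0\}\cup K\,,\qquad k,l\in K\,.
\]
We write $[x_1,x_2,\ldots,x_n]=[x_1,[x_2,\ldots,x_n]]$ for nested brackets, and use a dot for the adjoint action of an enveloping algebra. Two consequences of the Jacobi identity will be needed.
\begin{enumerate}
\item[(J1)] A Lie monomial is a linear combination of nested brackets of the same letters, with any prescribed letter innermost.
\item[(J2)] Suppose that a $\mathbb Z$-graded Lie superalgebra $G$ is generated by subspaces $X_p\subseteq G_p$ $(p=0,\pm1)$ such that $[X_p,X_q]\subseteq X_{p+q}$ for $|p+q|\leq1$. Then $G$ is the sum of $X_0$ and the two subalgebras generated by $X_1$ and by $X_{-1}$, since this sum is stable under each $\ad X_p$. In particular, $X_p=G_p$.
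\end{enumerate}
The \emph{local part} $G_{-1}\oplus G_0\oplus G_1$ of $G$ is a \emph{local Lie superalgebra}: brackets are defined, and obey the usual identities, as long as all degrees stay in $\{0,\pm1\}$. Every local Lie superalgebra is the local part of a unique \emph{minimal} Lie superalgebra, meaning one that is generated by its local part and has no nonzero graded ideal meeting it trivially \cite{Kac68,Kac77}.

\subsection{The superalgebra $\scrB$}

For our triple $(\fg,\lambda,\kappa)$, the extended Cartan matrix of \cite{CP23} is
\[
B_{00}=0\,,\qquad B_{0i}=B_{i0}=-\delta_{ij}\,,\qquad B_{ii'}=A_{ii'}\,.
\]
It is invertible, since $-\det B$ is the determinant of the Cartan matrix of $\fg^-$.

\begin{rmk}
In \cite[Theorem~4.2]{CP23} the hypotheses are phrased differently, but they are equivalent to ours. There $\fg$ is a simple Kac--Moody algebra, $\lambda=\sum_i\lambda_i\Lambda_i$ is \emph{pseudo-minuscule}, and $\kappa(e_i,f_i)=1$ whenever $\lambda_i\neq0$. Pseudo-minuscule means dominant integral with $\sum_i\lambda_im_i\leq1$ for every positive root $\sum_im_i\alpha_i$. The standing assumption that $B$ is invertible excludes $\lambda=0$. An infinite-dimensional $\fg$ is then excluded as well, since it has a root with all $m_i>0$ whose double is a root \cite[Proposition~5.5, Theorem~5.6]{Kac}. The inequality for the highest root now gives our conditions.
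\end{rmk}

Let $\scrB$ be the contragredient Lie superalgebra with Cartan matrix $B$ and generators $e_a,f_a,h_a$, of which only $e_0$ and $f_0$ are odd. Give $e_0$ degree $1$, $f_0$ degree $-1$ and the other generators degree $0$. The $h_a$ form a basis of the Cartan subalgebra $\scrH$, and $\alpha_b(h_a)=B_{ab}$. The grading element $L\in\scrH$ is defined by $\alpha_b(L)=\delta_{0b}$.

We only need the standard description of the local part \cite{Kac77,Ray}. We have $\scrB_0=\fg\oplus\KK L=\fg+\KK h_0$. The $\fg$-modules $\scrB_1$ and $\scrB_{-1}$ are irreducible, with lowest weight vector $e_0$ of weight $-\lambda$ and highest weight vector $f_0$ of weight $\lambda$, respectively. In particular,
\begin{equation}\label{f0}
[\fn_+,f_0]=[\fg^-,f_0]=0\,,\qquad [f_j,f_j,f_0]=0\,.
\end{equation}
There is a $\scrB_0$-invariant pairing $\langle-|-\rangle:\scrB_1\times\scrB_{-1}\to\KK$ with $\langle e_0|f_0\rangle=1$. We denote the bracket $\scrB_1\times\scrB_{-1}\to\scrB_0$ by $\dlb-,-\drb$, so that $\dlb e_0,f_0\drb=h_0$.

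Set $H=h_0+L$. Then
\begin{equation}\label{H}
\alpha_0(H)=1\,,\qquad\alpha_j(H)=-1\,,\qquad\alpha_k(H)=0\,.
\end{equation}
The elements $h_c$ form a basis of $\ker\alpha_0$, and together with $H$ they span $\scrH$. By the choice of $j$,
\begin{equation}\label{three}
\scrB_0=\fu_-\oplus(\scrH+\fg^-)\oplus\fu_+\,,
\end{equation}
where $\fu_\pm$ is the sum of the root spaces of $\fg$ for which the coefficient of $\alpha_j$ is $\pm1$. The eigenvalues of $\ad H$ on the three summands are $1$, $0$ and $-1$. By (J1), we have $\fu_-=U(\fg^-)\cdot f_j$.

\subsection{The superalgebra $W$}

Following \cite[Section~2.2]{CP23}, let $\tilde W$ be the Lie superalgebra with even generators $e_i,f_i,h_a$ of degree $0$, an odd generator $e_0$ of degree $1$ and odd generators $f_{0c}$ of degree $-1$, subject to the Chevalley--Serre relations
\begin{gather}
[h_a,e_b]=B_{ab}e_b\,,\qquad[h_a,f_i]=-B_{ai}f_i\,,\qquad[e_a,f_i]=\delta_{ai}h_i\,,\label{R1}\\
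[e_0,e_0]=(\ad e_a)^{1-B_{ab}}(e_b)=(\ad f_i)^{1-B_{ii'}}(f_{i'})=0\qquad(a\neq b,\ i\neq i')\,,\label{R2}
\end{gather}
and the relations
\begin{gather}
[e_0,f_{0c}]=h_c\,,\qquad[h_a,f_{0c}]=-B_{a0}f_{0c}\,,\label{R3}\\
[e_k,f_l,f_{0c}]=\delta_{kl}B_{cl}f_{0k}\,,\label{R4}\\
[e_k,e_k,f_{0c}]=[f_k,f_k,f_{0c}]=0\,,\label{R5}\\
[e_j,f_{0c}]=[e_j,e_k,f_{0c}]=0\,,\label{R6}\\
[f_j,f_j,f_{0c}]=0\,.\label{R7}
\end{gather}
The tensor hierarchy algebra is $W=\tilde W/\mathscr D$, where $\mathscr D$ is the largest ideal meeting the local part trivially.

By Serre's theorem and (\ref{R1})--(\ref{R2}), there is a homomorphism $\scrB_0\to\tilde W_0$ sending $e_i,f_i,h_a$ to the generators with the same names. The image of $L$ acts by the degree, so all ideals of $\tilde W$ are graded.

\section{From $\scrB$ to its cartanification}\label{sec3}

\subsection{The local part of $\scrB^W$}

Let $x\in\scrB_{-1}$, $y,y'\in\scrB_0$ and $z\in\scrB_1$. The construction in \cite[Sections~3.1 and 3.2]{CP23} uses a product on
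$\scrB_{-1}U(\scrB_0)\oplus U(\scrB_0)\oplus\scrB_1U(\scrB_0)$
that is associative whenever one of the three factors has degree zero. The commutators of $y$ with $x$, $y'$ and $z$ are the brackets in $\scrB$, and
\begin{equation}\label{product}
xz=-\dlb z,x\drb-\langle z|x\rangle L\,,\qquad zx=\langle z|x\rangle-xz\,.
\end{equation}
For the elements $xy$ spanning $\scrB_{-1}\scrB_0=\scrB_{-1}\otimes\scrB_0$, the graded commutators are therefore
\begin{align}
[y',xy]&=[y',x]y+x[y',y]\,,\label{leibniz}\\
[z,xy]&=(zx+xz)y+x[y,z]=\langle z|x\rangle y+x[y,z]\in\scrB_0\,.\label{bracket}
\end{align}
The reader may take these formulas as definitions. All maps occurring in them are $\scrB_0$-equivariant, so they make
\[
C=\scrB_{-1}\scrB_0\oplus\scrB_0\oplus\scrB_1
\]
a local Lie superalgebra. Since $[h_c,e_0]=0$, we have
\begin{equation}\label{e0f0h}
[e_0,f_0h_c]=h_c\,.
\end{equation}
Thus the ideal $[C_1,C_{-1}]$ of $\scrB_0$ contains $h_0$, hence $[e_j,h_0]=e_j$, hence $\fg$, and so it equals $\scrB_0$. This shows that $C$ is the local Lie superalgebra generated by $\scrB_{-1}\scrB_0$ and $\scrB_1$.

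By definition, the cartanification $\scrB^W$ is then the minimal Lie superalgebra with local part $C/D$, where $D$ is the largest ideal of $C$ meeting $\scrB_0$ trivially. Explicitly, $D_{\pm1}$ consists of the elements of $C_{\pm1}$ that have zero bracket with $C_{\mp1}$. The submodule $D_1$ of the irreducible module $\scrB_1$ does not contain $e_0$, so it is zero. To summarise, $(\scrB^W)_0=\scrB_0$, $(\scrB^W)_1=\scrB_1$, and an element $w\in\scrB_{-1}\scrB_0$ vanishes in $\scrB^W$ exactly when $[\scrB_1,w]=0$.

\subsection{Generators of $(\scrB^W)_{-1}$}

Only the first identity in the next lemma has to be tested against $\scrB_1$. The others follow from it by the Leibniz rule (\ref{leibniz}).

\begin{lemma}\label{identities}
The following identities hold in $\scrB^W$, for any $h\in\scrH$:
\[
\text{\rm(a)}\ \ f_0H=0\,,\qquad
\text{\rm(b)}\ \ f_0\fu_+=0\,,\qquad
\text{\rm(c)}\ \ [f_j,f_j,f_0h]=0\,,\qquad
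\text{\rm(d)}\ \ [f_j,f_0h_j]=f_0f_j\,.
\]
\end{lemma}

\begin{proof}
(a) By (\ref{product}) and (\ref{bracket}), $[e_0,f_0H]=H+f_0e_0=0$. The module $\scrB_1$ is spanned by $e_0$ and the elements $z=[e_{i_1},\ldots,e_{i_n},e_j,e_0]$ with $n\geq0$. By (\ref{H}), such an element satisfies $[H,z]=mz$ for an integer $m\leq0$. Since $[H,f_0]=-f_0$, invariance gives $\langle z|f_0\rangle=0$, and hence
\[
[z,f_0H]=-m\dlb z,f_0\drb\,.
\]
This vanishes if $m=0$. If $m<0$, then $\dlb z,f_0\drb=0$, because $m-1\leq-2$ is not an eigenvalue of $\ad H$ on $\scrB_0$.

(b) For $y\in\fu_+$ we have $[y,f_0]=0$ and $[y,H]=y$, so $f_0y=[y,f_0H]=0$.

(c) By (a) we may add a multiple of $H$ to $h$, and thereby assume $\alpha_j(h)=0$. Then $[f_j,f_j,f_0h]=[f_j,f_j,f_0]h=0$ by (\ref{f0}).

(d) By (b) and (\ref{f0}),
\[
0=[f_j,f_j,f_0e_j]=-2[f_j,f_0]h_j-2f_0f_j\,.
\]
Hence $[f_j,f_0h_j]=[f_j,f_0]h_j+2f_0f_j=f_0f_j$.
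\end{proof}

Let $\fq$ be the subalgebra of $\fg$ generated by $\fg^-$ and $f_j$. It contains $\fn_-$ and commutes with $e_0$.

\begin{prop}\label{generation}
The elements $f_0h_c$ generate $(\scrB^W)_{-1}$ as a $\fq$-module. Furthermore, $[e_0,e_0]=0$ in $\scrB^W$.
\end{prop}

\begin{proof}
Let $V$ be the $\fq$-module that they generate. Since $\fg^-$ commutes with $f_0$, the space $\{y\in\scrB_0\mid f_0y\in V\}$ is a $\fg^-$-module. It contains $\scrH$, $\fu_+$ and $f_j$, by parts (a), (b) and (d) of Lemma~\ref{identities}, respectively. It therefore also contains $[\fg^-,\scrH]=\fg^-$ and $U(\fg^-)\cdot f_j=\fu_-$, so it equals $\scrB_0$ by (\ref{three}). Thus the space $\{x\in\scrB_{-1}\mid x\scrB_0\subseteq V\}$ contains $f_0$. It is a $\fq$-module by (\ref{leibniz}), so it equals $\scrB_{-1}$. This proves the first statement.

The element $[e_0,e_0]$ commutes with $\fq$, and $[[e_0,e_0],f_0h_c]=2[e_0,h_c]=0$ by (\ref{e0f0h}). By the first statement it commutes with all of $(\scrB^W)_{-1}$. The ideal that it generates is then contained in degrees $\geq2$, and vanishes by minimality.
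\end{proof}

\section{The isomorphism from $W$ to $\scrB^W$}\label{sec4}

\subsection{The homomorphism}

\begin{prop}\label{phi}
There is a surjective homomorphism $\phi:\tilde W\to\scrB^W$ of graded Lie superalgebras that fixes $e_a,f_i,h_a$ and maps $f_{0c}$ to $f_0h_c$.
\end{prop}

\begin{proof}
Those of the relations (\ref{R1})--(\ref{R2}) that have degree $0$ or $1$ hold in $\scrB_0\oplus\scrB_1$. The remaining ones are $[e_0,e_0]=0$, which holds by Proposition~\ref{generation}, and its consequence $(\ad e_0)^2(e_j)=0$.

The relations (\ref{R3}) follow from (\ref{e0f0h}) and (\ref{leibniz}). The map $y\mapsto f_0y$ commutes with the actions of $\fg^-$ and $e_j$. This gives (\ref{R4}) and (\ref{R5}), because these relations hold in $\scrB_0$ when every $f_{0c}$ is replaced by $h_c$. Together with Lemma~\ref{identities}(b) it also gives (\ref{R6}), because $[e_j,h_c]$ and $[e_j,e_k,h_c]$ lie in $\fu_+$. Finally, (\ref{R7}) follows from Lemma~\ref{identities}(c).

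The image of $\phi$ contains $\scrB_0$, $e_0$ and all $f_0h_c$. By Proposition~\ref{generation} it contains the local part, which generates $\scrB^W$.
\end{proof}

The composition $\scrB_0\to\tilde W_0\to(\scrB^W)_0$ is the identity map. From now on we may therefore regard $\scrB_0$ as a subalgebra of $\tilde W_0$.

\subsection{The weight space of the generators}

The following consequence of Weyl's complete reducibility theorem is our test for injectivity. We write $X^\mu$ for the subspace of weight $\mu$ in a module $X$.

\begin{lemma}\label{test}
Let $\mathfrak s$ be $\fg$ or $\fg^-$, and let $X$ be an $\mathfrak s$-module generated by a finite-dimensional weight space $X^\mu$. Suppose that each of the Chevalley generators $e_i,f_i$ of $\mathfrak s$ has a power that annihilates $X^\mu$. Then $X$ is finite-dimensional, and any module homomorphism that is injective on $X^\mu$ is injective on $X$.
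\end{lemma}

\begin{proof}
The first claim is standard. Being ad-nilpotent, the generators $e_i,f_i$ act locally nilpotently on $X$. So does every root vector, since it is conjugate to a multiple of some $e_i$ under a product of the operators $\exp(\pm e_i)$ and $\exp(\pm f_i)$ \cite[Sections~3.4 and 3.8]{Kac}. The Poincar\'e--Birkhoff--Witt theorem then gives $\dim X<\infty$.

By Weyl's theorem, the kernel $Y$ of the homomorphism has a complementary submodule $Z$. Since $Y^\mu=0$, we get $X^\mu=Y^\mu\oplus Z^\mu\subseteq Z$. Hence $Z=X$ and $Y=0$.
\end{proof}

Let $F\subseteq\tilde W_{-1}$ be the span of the generators $f_{0c}$, and set
\[
N=U(\fg^-)\cdot F\,,\qquad M=U(\fg)\cdot F\,.
\]
By (\ref{R3}), the elements of $F$ have weight $\lambda$ for $\fg$ and weight $0$ for $\fg^-$. By (\ref{R5})--(\ref{R7}), they are annihilated by all $(\ad e_i)^2$ and $(\ad f_i)^2$. Lemma~\ref{test} thus applies to $N$ or $M$ as soon as $F$ is known to be a whole weight space.

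\begin{prop}\label{Wstructure}
The following statements hold in $\tilde W$.
\begin{enumerate}
\item[\rm(a)] $N^0=F$, and $\ad e_0:N\to\KK h_0\oplus\fg^-$ is an isomorphism of $\fg^-$-modules.
\item[\rm(b)] $[e_j,N]=0$.
\item[\rm(c)] $M^\lambda=F$ and $[e_0,M]\subseteq\scrB_0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $N_+$ and $N_-$ be spanned by the brackets $[e_{k_1},\ldots,e_{k_n},v]$ and $[f_{k_1},\ldots,f_{k_n},v]$, respectively, where $v\in F$ and $n\geq0$. By (\ref{R4}) and $[h_k,F]=0$,
\[
[f_l,e_k,v]=[e_k,f_l,v]\in F\,.
\]
Consider $[f_l,e_{k_1},\ldots,e_{k_n},v]$ with $n\geq1$, and move $f_l$ to the right until it reaches $e_{k_n}$. This produces only Cartan elements, which act by scalars, so the bracket lies in $N_+$. For $n=0$ it lies in $N_-$. The same holds with $e$ and $f$, and $N_+$ and $N_-$, interchanged. Hence $N_++N_-$ is a $\fg^-$-module, and it equals $N$. The spanning brackets with $n\geq1$ have nonzero weight, so $N^0=F$.

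The map $\ad e_0$ commutes with $\fg^-$ and sends the $f_{0c}$ to the linearly independent elements $h_c$. By Lemma~\ref{test} it is injective on $N$. Its image is the $\fg^-$-module generated by the $h_c$, which is $\KK h_0\oplus\fg^-$.

(b) Let $y\mapsto y^\sharp$ be the inverse of $-\ad e_0$ in (a). It is $\fg^-$-equivariant, and $e_k{}^\sharp=\frac12[e_k,f_{0k}]$. By (\ref{R6}), $e_j$ annihilates $F$ and all $e_k{}^\sharp$. It commutes with the $f_k$, so it annihilates $N_-$. It remains to consider $e_\alpha{}^\sharp$, where $e_\alpha$ is a root vector for a positive root $\alpha=\sum_km_k\alpha_k$ of $\fg^-$.

The reflection $\alpha-\alpha(h_j)\alpha_j$ of $\alpha$ is a root of $\fg$, so its coefficient of $\alpha_j$ is at most $1$:
\begin{equation}\label{bound}
\sum_km_k|A_{jk}|\leq1\,.
\end{equation}
Write $e_\alpha$ as a Lie monomial in the $e_k$. By (\ref{bound}), at most one of its letters, counted with multiplicity, fails to commute with $e_j$. Use (J1) to put this letter innermost, or any letter if there is no such one. We get $e_\alpha=u\cdot e_k$ for some $k$ and some $u\in U(\fg^-)$ that commutes with $e_j$. Then
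\[
[e_j,e_\alpha{}^\sharp]=u\cdot[e_j,e_k{}^\sharp]=0\,.
\]

(c) The space $N$ is spanned by weight vectors for $\fg$ with weights in $\lambda+\sum_k\mathbb Z\alpha_k$, and by (b) it is stable under all $e_i$. Hence $M=U(\fn_-)\cdot N$. A word in the $f_i$ that contains $f_j$ cannot take any of these weights to $\lambda$, and the other words preserve $N$. Thus $M^\lambda=N^0=F$. Since $e_0$ commutes with $\fn_-$, we also get $[e_0,M]=U(\fn_-)\cdot[e_0,N]\subseteq\scrB_0$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Cederwall--Palmkvist]\label{main}
Let $\fg$ be simple, let $\lambda=\Lambda_j$ be pseudo-minuscule and let $\kappa(e_j,f_j)=1$. Then $\phi$ induces an isomorphism $W\to\scrB^W$ of $\mathbb Z$-graded Lie superalgebras.
\end{theorem}

\begin{proof}
Set $E=U(\fg)\cdot e_0=U(\fn_+)\cdot e_0\subseteq\tilde W_1$. The space $\{z\in E\mid[z,M]\subseteq\scrB_0\}$ is a $\fg$-module. It contains $e_0$ by Proposition~\ref{Wstructure}(c), so $[E,M]\subseteq\scrB_0$. The subspaces $M$, $\scrB_0$ and $E$ are $\scrB_0$-modules and together contain all the generators. By (J2), the local part of $\tilde W$ is therefore $M\oplus\scrB_0\oplus E$.

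On $\scrB_0$, the map $\phi$ is the identity. It is injective on $M^\lambda=F$, since the elements $[e_0,\phi(f_{0c})]=h_c$ are linearly independent. It is also injective on $E^{-\lambda}=\KK e_0$, which is annihilated by all $\ad f_i$ and $(\ad e_i)^2$. By Lemma~\ref{test}, it is injective on $M$ and on $E$.

Thus $\ker\phi$ meets the local part trivially, and $\ker\phi\subseteq\mathscr D$. Conversely, since $\phi$ is surjective, $\phi(\mathscr D)$ is a graded ideal of $\scrB^W$ with no components at degrees $0$ and $\pm1$. It vanishes by minimality. Hence $\ker\phi=\mathscr D$.
\end{proof}

\begin{rmk}
The decomposition on which the proof in \cite{CP23} rests can now be read off. Let $\vartheta$ run over the highest roots of the simple ideals of $\fg^-$. By Proposition~\ref{Wstructure}(a) and (b), the vectors $h_0{}^\sharp$ and $e_\vartheta{}^\sharp$ are annihilated by all $e_i$ and generate the finite-dimensional module $M$. Their weights $\lambda$ and $\lambda+\vartheta$ are distinct, so
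\[
W_{-1}\cong(\scrB^W)_{-1}\cong R(\lambda)\oplus\bigoplus_\vartheta R(\lambda+\vartheta)\,,
\]
where $R(\mu)$ is the irreducible $\fg$-module with highest weight $\mu$.
\end{rmk}

\section{Conclusions}\label{sec5}

The isomorphism $W\cong\scrB^W$ comes down to two facts: $f_0H=0$ in $\scrB^W$, and the generators $f_{0c}$ span a whole weight space of $W_{-1}$.

The proof also shows where each hypothesis enters. The condition on the coefficient of $\alpha_j$ gives the three-term decomposition (\ref{three}) and the bound (\ref{bound}). The normalisation of $\kappa$ gives $\alpha_j(H)=-1$. The fact that $\lambda$ is $\Lambda_j$, rather than a higher multiple of it, gives $[f_j,f_j,f_0]=0$ and thereby Lemma~\ref{identities}(d). This last step is the natural place to start if one wishes to compare the two constructions for such multiples, a question raised in \cite[Section~5]{CP23}. For infinite-dimensional $\fg$, neither (\ref{three}) nor the proof of Lemma~\ref{test} is available, and our argument does not apply.

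\begin{thebibliography}{99}

\bibitem{Kac77}
V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977) 8--96.

\bibitem{P13}
J.~Palmkvist, \emph{The tensor hierarchy algebra}, J. Math. Phys. \textbf{55} (2014) 011701, arXiv:1305.0018.

\bibitem{CP19}
M.~Cederwall and J.~Palmkvist, \emph{Tensor hierarchy algebras and extended geometry I: Construction of the algebra}, JHEP \textbf{02} (2020) 144, arXiv:1908.08695.

\bibitem{LP26}
S.~Lavau and J.~Palmkvist, \emph{Graded Lie superalgebras from embedding tensors}, arXiv:2601.23113.

\bibitem{CCP}
L.~Carbone, M.~Cederwall and J.~Palmkvist, \emph{Generators and relations for Lie superalgebras of Cartan type}, J. Phys. A \textbf{52} (2019) 055203, arXiv:1802.05767.

\bibitem{CP23}
M.~Cederwall and J.~Palmkvist, \emph{Cartanification of contragredient Lie superalgebras}, arXiv:2309.14423.

\bibitem{CP22}
M.~Cederwall and J.~Palmkvist, \emph{Tensor hierarchy algebras and restricted associativity}, arXiv:2207.12417.

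\bibitem{Kac}
V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd edition, Cambridge University Press, 1990.

\bibitem{Hum}
J.~E.~Humphreys, \emph{Introduction to Lie algebras and representation theory}, Springer, 1972.

\bibitem{Kac68}
V.~G.~Kac, \emph{Simple irreducible graded Lie algebras of finite growth}, Math. USSR Izv. \textbf{2} (1968) 1271--1311.

\bibitem{Ray}
U.~Ray, \emph{Automorphic forms and Lie superalgebras}, Springer, 2006.

\end{thebibliography}

\end{document}
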